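\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cxle}{\lesssim_{\mathrm{cx}}}
\newcommand{\projcxle}{\lesssim_{\mathrm{1d\text{-}proj\text{-}cx}}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Convex Order from Projection Tests:\\[0.3ex]
Symmetry, Dilations and a John Theorem for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

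\begin{document}

\maketitle

\begin{abstract}
Two random vectors whose one-dimensional projections are all in convex order need not be in multivariate convex order. We determine, up to logarithmic factors, how large this failure can be for arbitrary integrable distributions. If \(X\) and \(Y\) have symmetric distributions on \(\R^d\) and their projections are ordered, then \(X\) is dominated in convex order by \(Cd\log^{11}(2d)\,Y\), where \(C\) is an absolute constant. No further assumption is made on the two distributions. A factor \(d\) is necessary, even for finite mixtures of centred Gaussian distributions. Symmetry is essential: for general centred distributions no finite factor works, already in the plane. By duality, we obtain a version of John's theorem for functions: every even convex function vanishing at the origin is approximated, up to a dilation of the variable by \(Cd\log^{11}(2d)\), by a limit of sums of convex functions of linear forms.
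\end{abstract}

\section{Introduction}

\subsection{Convex order and projection tests}

For \(\R^d\)-valued random variables \(X\) and \(Y\) in \(L^1\), we write \(X\cxle Y\) if \(\E[\phi(X)]\le\E[\phi(Y)]\) for every convex function \(\phi:\R^d\to\R\). By Strassen's theorem~\cite{Strassen}, this amounts to the existence of a martingale coupling. When \(d=1\), it can be checked on the means and the stop-loss transforms. The multivariate counterpart of this test is the projected order
\[
X\projcxle Y\quad\Longleftrightarrow\quad \forall v\in\R^d,\ v'X\cxle v'Y,
\]
which compares the risks of all linear portfolios. It is also the lift zonoid order of Koshevoy and Mosler~\cite{KM}.

The projected order is strictly weaker than convex order when \(d\ge2\). Pinelis~\cite{Pinelis} gives a counterexample built on a triangle. Gu\'eant~\cite{Gueant} asks whether symmetry of the distributions restores the equivalence, and shows by radial counterexamples that it does not. He also proves that the two orders agree when a centred Gaussian distribution is compared with a mixture of two centred Gaussian distributions, a problem raised by Jourdain and Pag\`es~\cite{JP}.

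These results leave a basic question unanswered: for general distributions, do projection tests give any control on the convex order?

\subsection{Comparison up to a dilation}

If \(Y\) is centred, then \(cY\) increases in convex order with \(c\ge0\). The question can therefore be made quantitative by asking for which \(c\)
\begin{equation}\label{eq:question}
X\projcxle Y\quad\Longrightarrow\quad X\cxle cY.
\end{equation}

Results of this kind are available for particular dominating distributions. When \(Y\) is Gaussian, van Handel's subgaussian comparison theorem~\cite{vH} gives \eqref{eq:question} with an absolute constant. Song and Talagrand~\cite{ST} give a short proof, and the theorem is an ingredient in the solution of Talagrand's convexity problem~\cite{HST}. Independent coordinates with log-concave tails are studied in~\cite{HWW}. On the negative side, Lata{\l}a~\cite{Latala} shows that domination of one-dimensional tails gives no dimension-free comparison of norms in general, and dimension-dependent constants appear under Bernstein moment conditions~\cite{KCA}.

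For arbitrary \(Y\), a classical argument handles homogeneous test functions. By John's theorem~\cite{John}, every norm is within a factor \(\sqrt d\) of a Euclidean norm, which is an average of functions \(|v'x|\). Hence \(X\projcxle Y\) implies \(\E[h(X)]\le\sqrt d\,\E[h(Y)]\) for every norm \(h\). A general convex function, however, has a different shape at each level, and the errors made by approximating the levels separately add up without bound. We know of no earlier result giving \eqref{eq:question} for all symmetric distributions with a constant that depends only on \(d\).

\subsection{The role of symmetry}

Let \(c_d\in[1,+\infty]\) be the infimum of the constants \(c\) for which \eqref{eq:question} holds for all \(\R^d\)-valued \(X,Y\in L^1\) with symmetric distributions. Our main result, Theorem~\ref{thm:main}, is that
\[
d\ \le\ c_d\ \le\ C\,d\log^{11}(2d)
\]
for an absolute constant \(C\). The lower bound is already forced by finite mixtures of centred Gaussian distributions (Theorem~\ref{thm:lower}). In contrast, if symmetry is weakened to \(\E[X]=\E[Y]=0\), then \eqref{eq:question} fails for every finite \(c\) and every \(d\ge2\) (Theorem~\ref{thm:asym}). Thus symmetry does restore the equivalence between the two orders, at the price of a dilation of order \(d^{1+o(1)}\).

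Pinelis~\cite{Pinelis} observes that some convex functions are not limits of sums of convex functions of linear forms. Theorem~\ref{thm:ridge} shows that every even convex \(\phi\) with \(\phi(0)=0\) is nevertheless close to such a limit \(\psi\), in the sense that
\[
\forall x\in\R^d,\quad \phi(x)\le\psi(x)\le\phi\bigl(Cd\log^{11}(2d)\,x\bigr).
\]

The upper bound is proved as follows. The level sets of \(\phi\) define an increasing sequence of norms. We lay the levels along a time axis, giving each a duration comparable to its contribution to \(\E[\phi(X)]+\E[\phi(Y)]\). A projection test in direction \(v\), started at time \(s\), then bounds the part of \(X\) after time \(s\) by the part of \(Y\) after time \(s\). We find test directions that are relevant only during a time interval, and such that at most about \(d\) of them are relevant at a typical time. The gradient of \(\phi\) is then written as a telescoping sum over dyadic time scales. The number of scales is unbounded, but their total cost is controlled by the variation of a single bounded log-determinant.

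Section~\ref{sec:limitations} contains the two counterexamples. Section~\ref{sec:norms} proves two geometric results on increasing sequences of norms, and Section~\ref{sec:comparison} uses them to establish the comparison theorem and its consequences. Section~\ref{sec:conclusion} lists some open questions. Throughout, \(C\) denotes an absolute constant that may change from line to line, and symmetric matrices are identified with quadratic forms.

\section{Limitations of projection tests under dilation}\label{sec:limitations}

Both examples in this section place atoms at widely separated scales. Each atom of \(X\) is hidden from projection tests by an atom of \(Y\) at the previous scale, which a suitable convex function ignores. What is left over telescopes, and one further atom of \(Y\) (or one further scale) absorbs it.

\subsection{Without symmetry, no dilation suffices}

\begin{theorem}[Centred distributions]\label{thm:asym}
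For every \(d\ge2\) and \(c>0\), there exist centred, finitely supported \(\R^d\)-valued random variables such that \(X\projcxle Y\) but \(X\not\cxle cY\).
\end{theorem}

\begin{proof}
It is enough to treat \(d=2\). Fix an integer \(n>4c\), a number \(R\ge6\) and \(\eta=1/10\). Set
\[
x_j=(1,1-j)',\qquad w=-\sum_{j=1}^nx_j,\qquad \bar w=-w-3\sum_{j=1}^{n+2}x_j-4e_2.
\]
Let \(X\) and \(Y\) have respective distributions
\[
\eta\Bigl(\sum_{j=1}^nR^{-j}\delta_{R^jx_j}+\delta_w\Bigr)
\quad\text{and}\quad
\eta\Bigl(3\sum_{j=1}^{n+2}R^{1-j}\delta_{R^{j-1}x_j}+4R^{-n-1}\delta_{R^{n+1}e_2}+\delta_w+\delta_{\bar w}\Bigr),
\]
the remaining mass being placed at the origin. Both are centred, so it suffices to compare \(\E[(v'X-\theta)_+]\) and \(\E[(v'Y-\theta)_+]\) for \(v\in\R^2\) and \(\theta\ge0\). With \(a_j=v'x_j\) and \(\theta_j=\theta R^{-j}\), the required inequality follows from
\begin{equation}\label{eq:asym}
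\sum_{j=1}^n\bigl((a_j-\theta_j)_+-(a_j-\theta_{j-1})_+\bigr)
\le2\sum_{j=1}^{n+2}(a_j-\theta_{j-1})_++4(v_2-\theta_{n+1})_+.
\end{equation}
The left-hand side vanishes if \(a_j\le\theta_j\) for all \(j\le n\). Otherwise, let \(k\) be the first index with \(a_k>\theta_k\). The left-hand side is at most \(a_k-\theta_k+\sum_{j=k+1}^n(\theta_{j-1}-\theta_j)\le a_k\). Moreover,
\[
a_k=a_{k+2}+2v_2\le(a_{k+2}-\theta_{k+1})_++2(v_2-\theta_{n+1})_++3\theta_{k+1},
\]
and \(3\theta_{k+1}\le a_k/2\). This proves \eqref{eq:asym}.

Now let \(z_i=(i,1)'\), so that \(z_i'x_j=i-j+1\), and consider
\[
\phi(x)=\max_{1\le i\le n}\bigl(z_i'x-R^{i-1/2}\bigr)_+.
\]
For large \(R\), this function vanishes at \(0\), \(cw\), \(c\bar w\) and every \(cR^{j-1}x_j\). Hence \(\E[\phi(cY)]\le4\eta c\), whereas \(\E[\phi(X)]\ge\eta n(1-R^{-1/2})\). The latter is larger when \(R\) is large.
\end{proof}

\subsection{With symmetry, a factor \texorpdfstring{\(d\)}{d} is necessary}

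\begin{theorem}[Symmetric distributions: lower bound]\label{thm:lower}
For every \(0<c<d\), there exist \(\R^d\)-valued random variables with symmetric distributions such that \(X\projcxle Y\) but \(X\not\cxle cY\). They can be chosen finitely supported, or as finite mixtures of (degenerate) centred Gaussian distributions.
\end{theorem}

\begin{proof}
Let \(R\ge2\), and let \(\varepsilon\) be uniform on \(\{-1,1\}^d\). Let \(X\) equal \(\pm R^je_j\) with total probability \(R^{-j}\), for \(1\le j\le d\). Let \(Y\) equal \(\pm R^je_{j+1}\) with total probability \(R^{-j}\), for \(1\le j<d\), and \(R^d\varepsilon\) with probability \(R^{-d}\). Signs are symmetric and the remaining mass is at the origin.

Fix \(v\in\R^d\) and \(\theta\ge0\). Set \(\theta_j=\theta R^{-j}\) for \(j\ge1\) and \(\theta_0=+\infty\). The function \(y\mapsto(y-\theta_j)_+-(y-\theta_{j-1})_+\) is nondecreasing, and \(\E[|v'\varepsilon|]\ge\|v\|_\infty\). Therefore
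\[
\sum_{j=1}^d\bigl((|v_j|-\theta_j)_+-(|v_j|-\theta_{j-1})_+\bigr)\le(\|v\|_\infty-\theta_d)_+\le\E[(|v'\varepsilon|-\theta_d)_+].
\]
This is the inequality \(\E[(|v'X|-\theta)_+]\le\E[(|v'Y|-\theta)_+]\). By symmetry, \(X\projcxle Y\).

Let \(G\) be either the constant \(1\) or an independent real standard Gaussian variable. Then \(GX\projcxle GY\), and in the second case both distributions are finite centred Gaussian mixtures. For \(\phi(x)=\max_j(|x_j|-R^{j-1/2})_+\),
\[
\E[\phi(GX)]=d\,\E[(|G|-R^{-1/2})_+]
\quad\text{and}\quad
\E[\phi(cGY)]\le d\,\E[(c|G|-R^{1/2})_+]+c\,\E[|G|].
\]
As \(R\to+\infty\), the right-hand sides tend to \(d\,\E[|G|]\) and \(c\,\E[|G|]\).
\end{proof}

\section{Increasing sequences of norms}\label{sec:norms}

In this section, \(h_1\le\dots\le h_n\) are norms on \(\R^d\), with dual norms \(h_1^*\ge\dots\ge h_n^*\). All bounds are independent of \(n\).

\subsection{A monotone version of John's theorem}

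John ellipsoids of nested bodies need not be nested. The following lemma will allow us to choose nested ellipsoids instead. Its first step is the finite-dimensional form of Arveson's interpolation~\cite{Arveson}, in the state-space language of~\cite{DV}. Its second step is a time-varying analogue of the bound on the \(\ell^1\) norm of an impulse response by its Hankel singular values~\cite{BD}.

\begin{lemma}[Triangular representation]\label{lem:triangular}
Let \(z_1,\dots,z_N\in\R^d\), and let \(\mathcal X,\mathcal Y\) be nonempty sets partitioning \(\{1,\dots,N\}\). Suppose that
\[
\forall k\le N,\quad R_k:=\sum_{s\in\mathcal Y,\,s\le k}z_sz_s'-\sum_{t\in\mathcal X,\,t\le k}z_tz_t'\ge0.
\]
Then there is a matrix \((K_{ts})_{t\in\mathcal X,s\in\mathcal Y}\), with \(K_{ts}=0\) unless \(s<t\), such that \(z_t=\sum_sK_{ts}z_s\) for all \(t\in\mathcal X\) and, for all positive \(f_1,\dots,f_N\),
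\[
\sum_{t,s}f_t|K_{ts}|f_s\le2d\Bigl(\sum_{t\in\mathcal X}f_t^2\Bigr)^{1/2}\Bigl(\sum_{s\in\mathcal Y}f_s^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Set \(S_k=R_k^{1/2}\) and \(S_0=0\). If two matrices satisfy \(PP'=QQ'\), then \(P=QU\) for a contraction \(U\). Hence there are contractions \(U_k\) with
\[
S_k=(S_{k-1}\ \ z_k)\,U_k\quad\text{if }k\in\mathcal Y,
\qquad
(S_k\ \ z_k)=S_{k-1}U_k\quad\text{if }k\in\mathcal X.
\]
Successive substitution defines \(K\). The first \(k\) identities write \(S_k\) as the matrix with columns \((z_s)_{s\in\mathcal Y,s\le k}\) times a contraction with \(d\) columns. The remaining ones write the matrix with columns \((z_t)_{t\in\mathcal X,t>k}\) as \((S_k\ \ (z_s)_{s\in\mathcal Y,s>k})\) times a contraction. So each corner \((K_{ts})_{s\le k<t}\) is a contraction of rank at most \(d\), and has nuclear norm at most \(d\).

We may assume that both sums of squares equal \(1\). Divide \([0,1]\) into consecutive intervals \((P_t)_{t\in\mathcal X}\) of lengths \(f_t^2\), and also into consecutive intervals \((Q_s)_{s\in\mathcal Y}\) of lengths \(f_s^2\). For \(y\in[0,2]\), set \(\omega_{ts}(y)=|P_t\cap(y-Q_s)|\). This matrix has row sums at most \(f_t^2\) and column sums at most \(f_s^2\). By the Schur test, the matrix with entries \(\pm\omega_{ts}(y)/(f_tf_s)\) is a contraction for any choice of signs.

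If \(\omega_{ts}(y)\) and \(\omega_{\bar t\bar s}(y)\) are positive and \(t<\bar t\), then \(s\ge\bar s\). It follows that the pairs \((t,s)\) with \(s<t\) and \(\omega_{ts}(y)>0\) all lie in a single corner. Trace duality gives
\[
\sum_{t,s}|K_{ts}|\,\frac{\omega_{ts}(y)}{f_tf_s}\le d.
\]
We conclude by integrating over \(y\in[0,2]\), since \(\int\omega_{ts}(y)\,dy=f_t^2f_s^2\).
\end{proof}

\begin{proposition}[Nested ellipsoids]\label{prop:nested}
There exist symmetric matrices \(A_1\le\dots\le A_n\) such that
\[
\forall j\le n,\ \forall x\in\R^d,\quad h_j(x)^2\le x'A_jx\le9d^2h_j(x)^2.
\]
\end{proposition}

\begin{proof}
Let \(\Omega=\{(j,x)\mid h_j(x)=1\}\). The functions \((j,x)\mapsto x'A_jx\) with \(0\le A_1\le\dots\le A_n\) form a convex cone in \(C(\Omega)\). Suppose that it does not meet the open convex set \(\{f\mid1<f<9d^2\}\). The Hahn--Banach theorem then gives a nonzero signed measure, with Jordan decomposition \(\nu-\mu\), such that
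\[
\mu(\Omega)\ge9d^2\nu(\Omega)
\quad\text{and}\quad
\forall i\le n,\ \int_{\{j\ge i\}}xx'\,d\mu\le\int_{\{j\ge i\}}xx'\,d\nu.
\]
Both measures are nonzero. By Carath\'eodory's theorem, we may replace them by finitely supported measures with the same mass and the same second moments for each \(j\).

An atom of mass \(f^2\) at \((j,x)\) gives a vector \(z=fx\). List these vectors by decreasing \(j\), putting those of \(\nu\) first for each \(j\). Lemma~\ref{lem:triangular} applies, with \(\mathcal X\) indexing the atoms of \(\mu\). Since the norms increase with \(j\), the identity \(z_t=\sum_{s<t}K_{ts}z_s\) gives \(f_t\le\sum_s|K_{ts}|f_s\). Multiplying by \(f_t\) and summing, we obtain \(\mu(\Omega)\le2d\sqrt{\mu(\Omega)\nu(\Omega)}\), a contradiction.
\end{proof}

\subsection{Spanning vectors with a small total lifetime}

From now on, we use the parameters
\[
L=\lceil C_0\log^2(2d)\rceil,\qquad D=2^L\qquad\text{and}\qquad M=D^5,
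\]
where \(C_0\) is a sufficiently large absolute constant. The constants denoted by \(C\) do not depend on \(C_0\) until we substitute the value of \(L\) in Section~\ref{sec:general}.

Let \(0=t_1<\dots<t_{n+1}=T\) and \(\ell_j=t_{j+1}-t_j\). We call \([t_j,t_{j+1})\) the \(j\)-th block. For \(r\) in this block, write \(\|v\|_r=h_j^*(v)\), and set \(\|v\|_r=0\) for \(r\ge T\). Thus \(\|v\|_r\) is nonincreasing in \(r\).

Borrowing a word from persistent homology, we call \emph{bar} a vector \(v_\alpha\in\R^d\) together with an interval \(I_\alpha=[\beta_\alpha,\omega_\alpha)\). The bar is born at \(\beta_\alpha\), alive on \(I_\alpha\), and dies at \(\omega_\alpha\). Its length is \(|I_\alpha|\).

\begin{proposition}[A system of bars]\label{prop:bars}
There is a finite family of bars, with \(I_\alpha\subset[0,2T]\), such that:
\begin{enumerate}[label=(\roman*)]
\item the total length \(\Lambda=\sum_\alpha|I_\alpha|\) is at most \(CdL^2T\);
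\item \(\|v_\alpha\|_r\le3d\) for \(r\in I_\alpha\), and \(\|v_\alpha\|_r\le D^{-49}\bigl(|I_\alpha|/(r-\beta_\alpha)\bigr)^2\) for \(r\ge\omega_\alpha\);
\item every \(t\in[0,T)\) outside a set of measure \(T/100\) is \emph{good}, in the following sense: at most \(D\) bars are alive at \(t\), and every \(\xi\) with \(\|\xi\|_t\le1\) is a combination \(\sum z_\alpha v_\alpha\) of these bars with \(\sum z_\alpha^2\le D^2\).
\end{enumerate}
\end{proposition}

\begin{proof}
Take \(A_j\) from Proposition~\ref{prop:nested} and set \(A_0=0\). Let \(J_r=A_j^{-1}\) on the \(j\)-th block and \(J_r=0\) for \(r\ge T\). Then \(J_r\) is nonincreasing and
\[
J_r(v)\le\|v\|_r^2\le9d^2J_r(v).
\]

\emph{Step 1: weighted bars.} Set \(q=100L\) and
\[
B_j=\int_{t_j}^\infty q(r-t_j)^{q-1}J_r\,dr\qquad(1\le j\le n+1).
\]
For \(j\le n\), choose a basis \((v_{j,i})_{i\le d}\) that is orthonormal for \(A_j^{-1}\) and orthogonal for \(B_j\). Define \(\sigma_{j,i}>0\) by \(\sigma_{j,i}^q=B_j(v_{j,i})\). Let \(\chi_j=\sum_i\chi_{j,i}v_{j,i}\) be a centred random vector with variance-covariance matrix \(A_j-A_{j-1}\), and set \(p_{j,i}=\E[\chi_{j,i}^2]\).

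The function \(\Psi(A,B)=\tr\bigl((B^{1/2}AB^{1/2})^{1/q}\bigr)\) is concave in \(A\ge0\), and \(\Psi(A_j,B_j)=\sum_i\sigma_{j,i}\). Its tangent at \(A_j\) gives
\[
\Psi(A_j,B_j)-\Psi(A_{j-1},B_j)\ge\frac1q\sum_ip_{j,i}\sigma_{j,i}.
\]
If \(J_{t_j}(v)=1\), then \(y\mapsto J_{t_j+y}(v)\) is the survival function of a nonnegative random variable \(\zeta\). We have \(B_j(v)=\E[\zeta^q]\) and \(B_{j+1}(v)=\E[(\zeta-\ell_j)_+^q]\), so that \(B_j(v)^{1/q}\le B_{j+1}(v)^{1/q}+\ell_j\). By the min--max principle,
\[
\Psi(A_j,B_j)-\Psi(A_j,B_{j+1})\le d\ell_j.
\]
As \(A_0=B_{n+1}=0\), the left-hand sides of the last two displays have the same sum over \(j\).

For \(\alpha=(j,i)\), set \(I_\alpha=[t_j,t_j+2\sigma_\alpha)\). Since \(\sigma_\alpha\le T-t_j\), this interval lies in \([0,2T]\). The above estimates and Markov's inequality for \(\zeta\) give
\begin{equation}\label{eq:weighted}
\sum_\alpha p_\alpha|I_\alpha|\le2qdT
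\quad\text{and}\quad
\forall r>\beta_\alpha,\ J_r(v_\alpha)\le\min\Bigl\{1,\Bigl(\frac{\sigma_\alpha}{r-\beta_\alpha}\Bigr)^q\Bigr\}.
\end{equation}
In particular, all these bars satisfy (ii).

\emph{Step 2: every subspace is seen by enough weight.} Set \(\delta=1/(200d\sqrt q)\) and
\[
\epsilon(t)=\delta^2\sum_{\alpha\mid t\in I_\alpha}p_\alpha+\sum_{\alpha\mid\omega_\alpha\le t}p_\alpha J_t(v_\alpha).
\]
By \eqref{eq:weighted}, \(\int_0^T\epsilon\le2qdT(\delta^2+2^{-q})\le4qd\delta^2T\). Hence \(\epsilon(t)\le1/(4d)\) outside a set of measure \(T/1000\). Fix such a \(t\), and equip \(\R^d\) with the scalar product \(J_t\), with norm \(|\cdot|\).

Let \(U\ne\{0\}\) be a subspace, with orthogonal projection \(P\). Say that a bar \emph{sees} \(U\) if it is alive at \(t\) and \(|Pv_\alpha|\ge\delta\). We have
\[
\dim U=\sum_{j\mid t_j\le t}\E[|P\chi_j|^2].
\]
Split each \(\chi_j\) into the terms that see \(U\) and the others. For the first part, use \(J_t\le J_{t_j}\) and orthonormality; for the second, use the Cauchy--Schwarz inequality. This yields \(\dim U\le2\sum_{\alpha\text{ sees }U}p_\alpha+2d\epsilon(t)\), and therefore
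\begin{equation}\label{eq:sees}
\sum_{\alpha\text{ sees }U}p_\alpha\ge\frac{\dim U}4.
\end{equation}

\emph{Step 3: random selection.} Attach to the bars independent Poisson clocks of rates \(p_\alpha\), running in an auxiliary time. With \(t\) as in Step 2, let \(\Gamma(x)=\sum\langle v_\alpha,x\rangle^2\), where the sum is over the bars alive at \(t\) whose clock has rung so far.

Given \(\eta\in(0,1]\), let \(U\) be spanned by the eigenvectors of \(\Gamma\) with eigenvalues less than \(\eta\), and suppose that \(k=\dim U\ge1\). Wait successively for rings of bars with vectors \(w_1,\dots,w_k\), where the \(i\)-th bar sees \(U\cap\{w_1,\dots,w_{i-1}\}^\perp\). By \eqref{eq:sees}, the expected waiting time is at most \(4(1+\log d)\).

The map \(x\in U\mapsto(\langle w_i,x\rangle)_{i\le k}\) has norm at most \(\sqrt d\), and determinant at least \(\delta^k\) in absolute value. So at least \(k/2\) of its singular values are at least \(\delta^2/\sqrt d\). Let \(U'\subset U\) be spanned by the corresponding singular vectors, and let \(\Gamma'\) be the updated form. For \(x=x_1+x_2\in U^\perp\oplus U'\),
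\[
\sqrt\eta\,|x_1|\le\sqrt{\Gamma'(x)}
\quad\text{and}\quad
\frac{\delta^2}{\sqrt d}\,|x_2|\le\sqrt{\Gamma'(x)}+\sqrt d\,|x_1|.
\]
Thus \(\Gamma'(x)\ge\eta(\delta^2/3d)^2|x|^2\) on this subspace, and \(\Gamma'\) has at most \(k/2\) eigenvalues less than \(\eta(\delta^2/3d)^2\).

Start from \(\eta=1\) and repeat this procedure at most \(\log_2(2d)\) times. If \(C_0\) is large, then \((3d/\delta^2)^{\log_2(2d)}\le D\), so we reach \(\Gamma\ge D^{-2}|\cdot|^2\), and the total expected waiting time is at most \(L/4000\). This lower bound on \(\Gamma\) implies the representation in (iii).

Keep the bars whose clock rings before time \(L\). Their expected total length is at most \(2qdLT\). The expected measure of the times \(t\) of Step 2 at which the representation fails is at most \(T/4000\). By Markov's inequality, some outcome has \(\Lambda\le8qdLT\) and a failure set of measure at most \(T/1000\). Finally, more than \(D\) bars are alive only on a set of measure at most \(\Lambda/D\le T/1000\).
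\end{proof}

\section{Convex order for symmetric distributions}\label{sec:comparison}

Throughout Sections~\ref{sec:time}--\ref{sec:summation}, \(X\) and \(Y\) are \(\R^d\)-valued random variables in \(L^1\), \(0<c\le D\), and
\begin{equation}\label{eq:hyp}
\forall v\in\R^d,\ \forall\theta\ge0,\quad\E[(c|v'X|-\theta)_+]\le\E[(|v'Y|-\theta)_+].
\end{equation}
We also fix an even Lipschitz convex function \(\phi\), with \(\phi(0)=0\) and \(\inf_{x\ne0}\phi(x)/\|x\|>0\), such that
\begin{equation}\label{eq:violation}
\E[\phi(X)]>\E[\phi(Y)].
\end{equation}
Our aim is to deduce that \(c\le CdL^{11/2}\).

\subsection{From levels to time}\label{sec:time}

Say that \(x\) has level \(j\) if \(2^j<\phi(x)\le2^{j+1}\). Let \(h_j\) be \(2^j\) times the gauge of \(\{\phi\le2^j\}\). Convexity gives
\[
h_j\le h_{j+1}\le2h_j
\quad\text{and}\quad
\phi(x)>2^j\ \Longrightarrow\ 2^j<h_j(x)\le\phi(x).
\]
In particular, \(\phi(x)\le2h_j(x)\) at level \(j\). After multiplying \(\phi\) by a power of \(2\), we may choose \(n\) so that the levels \(1,\dots,n-1\) alone contribute more than \(\E[\phi(Y)]\) to \(\E[\phi(X)]\).

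For \(1\le j<n\), let \(\mathcal A_j\) and \(\mathcal B_j\) be the events that \(X\) and \(Y\), respectively, have level \(j\). Set \(\mathcal A_n=\emptyset\) and \(\mathcal B_n=\{\phi(Y)>2^n\}\). Define
\[
m_j=\E[h_j(X)\one_{\mathcal A_j}],\qquad
\bar m_j=\E[h_j(Y)\one_{\mathcal B_j}]\qquad\text{and}\qquad
\ell_j=\sum_{i=1}^n2^{-|i-j|}(m_i+\bar m_i).
\]
We use the \(\ell_j>0\) as block lengths. Since \(\sum\bar m_j\le\E[\phi(Y)]<2\sum m_j\), we have \(T\le9\sum m_j\).

By John's theorem, there is a quadratic form \(Q_j\) with \((h_j^*)^2/d\le Q_j\le(h_j^*)^2\). For \(t\) in the \(j\)-th block, define a measure \(\mu_t\) on \(\{h_j=1\}\) and a quadratic form \(\Sigma_t\) by
\[
\int f\,d\mu_t=\frac1{\ell_j}\E\Bigl[h_j(X)f\Bigl(\frac X{h_j(X)}\Bigr)\one_{\mathcal A_j}\Bigr]
\quad\text{and}\quad
\Sigma_t(v)=\frac1{\ell_j}\E\Bigl[\frac{(v'Y)^2}{h_j(Y)}\one_{\mathcal B_j}\Bigr]+Q_j(v).
\]
Set also \(\kappa(t,\tau)=\min\{\tau,\ell_j\}^2/\ell_j\) for \(\tau>0\), and note that \(\kappa(t,\tau)\le\tau\). These three objects are set to zero for \(t\notin[0,T)\). For \(t\in[0,T)\), we have
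\begin{equation}\label{eq:mass}
\mu_t(\R^d)\le1,\qquad\int_0^T\mu_r(\R^d)\,dr\ge\frac T9
\qquad\text{and}\qquad
\frac1d\|v\|_t^2\le\Sigma_t(v)\le2\|v\|_t^2.
\end{equation}

The next lemma is the only place where \eqref{eq:hyp} is used.

\begin{lemma}[A projection test started at time \(s\)]\label{lem:test}
For all \(s\in[0,T)\), \(\tau>0\) and \(v\in\R^d\),
\[
c\int_s^{s+\tau}\!\!\int|v'x|\,\mu_t(dx)\,dt
\le\int_s^\infty\sqrt{\Sigma_r(v)}\,dr+6\sqrt{d\kappa(s,\tau)}\Bigl(\int_s^\infty\Sigma_r(v)\,dr\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let \(s\) be in the \(j\)-th block. We may assume \(j<n\), since otherwise the left-hand side vanishes. Set \(\theta_k=2^kh_k^*(v)\). Then \(|v'Y|\le\theta_k\) on \(\{\phi(Y)\le2^k\}\), and \(\theta_{j+1}\le2\theta_j\). For \(k\in\{j,j+1\}\), \eqref{eq:hyp} with threshold \(\theta_k\) and the Cauchy--Schwarz inequality give
\[
\sum_{i\ge k}\E[(c|v'X|-2\theta_j)_+\one_{\mathcal A_i}]
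\le\sum_{i\ge k}\E[|v'Y|\one_{\mathcal B_i}]
\le\int_{t_k}^\infty\sqrt{\Sigma_r(v)}\,dr.
\]
Combine these two inequalities with weights \((t_{j+1}-s)/\ell_j\) and \((s-t_j)/\ell_j\). If \(\lambda_i\) denotes the proportion of the \(i\)-th block that lies in \([s,s+\tau)\), we obtain
\[
c\sum_{i\ge j}\lambda_i\E[|v'X|\one_{\mathcal A_i}]\le\int_s^\infty\sqrt{\Sigma_r(v)}\,dr+2\theta_j\sum_{i\ge j}\lambda_i\mathbb P(\mathcal A_i).
\]
The left-hand side is that of the lemma. As \(\mathbb P(\mathcal A_i)\le2^{-i}m_i\), the last term is at most
\[
2\|v\|_s\sum_{i\ge j}\lambda_i2^{j-i}m_i\le2\|v\|_s\min\{\tau,\ell_j\}.
\]
Finally, \(\ell_{j+1}\ge\ell_j/2\), so \(\|v\|_r\ge\|v\|_s/2\) on \([s,s+\ell_j/2)\). By \eqref{eq:mass}, \(\|v\|_s^2\le(8d/\ell_j)\int_s^\infty\Sigma_r(v)\,dr\), which completes the proof.
\end{proof}

\subsection{A superadditive log-determinant}

Fix bars as in Proposition~\ref{prop:bars}. We now work with coefficient vectors \(z=(z_\alpha)\) indexed by the bars. Write \(Vz=\sum z_\alpha v_\alpha\), and let \(z^r\) be obtained from \(z\) by setting to zero the coordinates of the bars not alive at time \(r\). Define
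\[
g_r(z)=\Sigma_r(Vz^r)+D^{-2}\|z^r\|^2.
\]
The diagonal entries of \(g_r\) are at most \(18d^2+1\le D/8\).

For \(a\le e\), let \(S[a,e]\) be the set of bars alive at both \(a\) and \(e\), and let \(\R^{S[a,e]}\) be the space of coefficient vectors supported on it. For \(a<e\) and \(z\in\R^{S[a,e]}\), set
\[
G_{a,e}(z)=\min\Bigl\{\int_a^eg_r(w)\,dr\Bigm|w\in\R^{S[a,a]},\ w^e=z\Bigr\}.
\]
This is a positive definite quadratic form, and the minimiser depends linearly on \(z\). Set
\[
F(a,e)=\log\det\frac{G_{a,e}}{D(e-a)},
\]
an empty determinant being equal to \(1\). The normalised matrix has eigenvalues at least \(D^{-3}\) and diagonal entries at most \(1/8\). By Hadamard's inequality,
\begin{equation}\label{eq:F}
-3L\,|S[a,e]|\le F(a,e)\le0.
\end{equation}
For \(a<b<e\), define
\[
\Delta(a,b,e)=(e-a)F(a,e)-(b-a)F(a,b)-(e-b)F(b,e).
\]
The next lemma shows that \(\Delta\) counts the directions that are expensive to move back from time \(b\) to time \(a\). Log-determinants play a similar counting role in online regression~\cite{AW}.

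\begin{lemma}[Counting expensive directions]\label{lem:det}
Suppose that \(0<b-a\le e-b\). Then \(\Delta(a,b,e)\ge0\), and \(G_{a,e}\le32\,G_{b,e}\) on a subspace of \(\R^{S[a,e]}\) whose codimension in \(\R^{S[b,e]}\) is at most \(\Delta(a,b,e)/(e-a)\).
\end{lemma}

\begin{proof}
On \(\R^{S[a,e]}\), let \(G'\) be obtained by minimising \(G_{a,b}\) over the coordinates in \(S[a,b]\setminus S[a,e]\), and let \(G''\) be the restriction of \(G_{b,e}\). Splitting the integral that defines \(G_{a,e}\) at \(b\) gives \(G_{a,e}\ge G'+G''\). Set
\[
P=\frac{G''}{D(e-b)},\qquad Q=\frac{G_{a,e}-G''}{D(b-a)},\qquad\epsilon=\frac{b-a}{e-a}\le\frac12,
\]
and \(k_0=|S[b,e]\setminus S[a,e]|\).

The form \(G'\) is a Schur complement of \(G_{a,b}\). After normalisation, the eliminated block has determinant at most \(1\), so \(F(a,b)\le\log\det Q\). The Hadamard--Fischer inequality gives \(F(b,e)\le\log\det P-k_0\log8\). Also, \(F(a,e)=\log\det((1-\epsilon)P+\epsilon Q)\). If \(\lambda_i>0\) are the eigenvalues of \(P^{-1}Q\), it follows that
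\[
\frac{\Delta(a,b,e)}{e-a}\ge k_0+\sum_i\bigl(\log(1-\epsilon+\epsilon\lambda_i)-\epsilon\log\lambda_i\bigr).
\]
Each term of the sum is nonnegative, by concavity. If \(y_i=1-\epsilon+\epsilon\lambda_i\) exceeds \(16\), then \(\lambda_i\le y_i/\epsilon\) shows that the term is at least \(\frac12\log16-\epsilon\log(1/\epsilon)>1\). The eigenvectors with \(y_i\le16\) span the required subspace.
\end{proof}

Let \(\zeta\) be uniform on \([0,4T)\). Consider the dyadic grid formed by the intervals
\[
I=[a,b)=[\zeta+i\tau,\zeta+(i+1)\tau),\qquad i\in\mathbb Z,\quad\tau\in\{4T,2T,T,T/2,\dots\}.
\]
The letters \(a,b,\tau\) will always refer to the interval \(I\) under consideration. For \(f\ge0\), the sum of \(f(a)\) over the intervals of length \(\tau\) has expectation \(\tau^{-1}\int_\R f\).

Let \(\mathcal U=\{1,2,4,\dots,M\}\), a set with \(5L+1\) elements. For \(u\in\mathcal U\), define
\[
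k_I(u)=\frac1{u^2\tau}\sum_{i=u}^{2u-1}\Delta(a,b,b+i\tau)
\qquad\text{and}\qquad
N_I=\sum_{u\in\mathcal U}u\,k_I(u).
\]

\begin{lemma}[Summation over all scales]\label{lem:scales}
We have \(\E\bigl[\sum_I|I|N_I\bigr]\le CL^3\Lambda\).
\end{lemma}

\begin{proof}
Set \(f(y)=\int_\R F(a,a+y)\,da\). By \eqref{eq:F}, \(-3L\Lambda\le f\le0\). Integrating the definition of \(\Delta\) and summing over \(i\), we find
\[
\E\Bigl[\sum_{|I|=\tau}\tau u\,k_I(u)\Bigr]=2f(2u\tau)-f(u\tau)-f(\tau).
\]
The sum of the right-hand side over any finite set of consecutive dyadic scales telescopes, and is at most \(3L\Lambda(1+\log_2(2u))\). It remains to sum over \(u\in\mathcal U\).
\end{proof}

\subsection{The cost of one dyadic interval}

\begin{definition}[Admissible intervals]
A grid interval \(I\) is admissible if:
\begin{enumerate}[label=(\alph*)]
\item it contains a good time;
\item no bar longer than \(D\tau\) is born in \((a,b]\);
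\item no bar longer than \(DM\tau\) dies in \((a,a+6M\tau]\).
\end{enumerate}
\end{definition}

We equip \(\R^{S[b,b]}\) with the Euclidean norm given by
\[
\|z\|_I^2=\sum_{u\in\mathcal U}\frac1{u\tau}\int_b^{b+2u\tau}g_r(z)\,dr.
\]

\begin{lemma}[Moving coefficients back in time]\label{lem:extension}
Let \(I\) be admissible. There exist a linear map \(\Pi_I:\R^{S[b,b]}\to\R^{S[a,a]}\) and a \(\|\cdot\|_I\)-orthogonal decomposition \(\R^{S[b,b]}=\bigoplus_{u\in\mathcal U}E_u\), with \(\dim E_u\le k_I(u/2)\) for \(u\ge2\), with the following property. For \(z\in E_u\), the error
\[
R_Iz(r)=(\Pi_Iz)^r-\one_{\{r\ge b\}}z^r\qquad(r\ge a)
\]
vanishes for \(r\ge b+2u\tau\), and \(\int_a^\infty g_r(R_Iz(r))\,dr\le66u\tau\|z\|_I^2\).
\end{lemma}

\begin{proof}
For each \(u\in\mathcal U\), we construct a subspace \(H_u\subset\R^{S[b,b]}\), a time \(e\in(b,b+2u\tau]\) and a linear map \(z\in H_u\mapsto w\in\R^{S[a,a]}\) such that
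\begin{equation}\label{eq:extension}
w^e=z^e\qquad\text{and}\qquad\int_a^eg_r(w)\,dr\le32u\tau\|z\|_I^2.
\end{equation}

If \(u<M\), choose \(e=b+i\tau\), with \(u\le i<2u\), such that \(\Delta(a,b,e)\le u\tau k_I(u)\). Let \(H_u\) consist of the \(z\) for which \(z^e\) lies in the subspace of Lemma~\ref{lem:det}. Its codimension is at most \(k_I(u)\). Take for \(w\) the minimiser defining \(G_{a,e}(z^e)\). Then \eqref{eq:extension} follows from \(G_{b,e}(z^e)\le\int_b^eg_r(z)\,dr\le u\tau\|z\|_I^2\).

If \(u=M\), take for \(H_M\) the whole space, set \(e=b+D\tau\), and let \(w\) be the restriction of \(z\) to \(S[a,b+\tau]\). Condition (b) gives \(w^e=z^e\). We have \(\|w\|\le D\|z\|_I\), and \(w\) has at most \(D\) nonzero coordinates by condition (a). Hence \(g_r(w)\le D^4\|z\|_I^2\) for all \(r\), and \eqref{eq:extension} holds.

Let \(\widetilde H_u=\bigcap_{u'\ge u}H_{u'}\). Set \(E_1=\widetilde H_1\), and for \(u\ge2\) let \(E_u\) be the orthogonal complement of \(\widetilde H_{u/2}\) in \(\widetilde H_u\). Then \(\dim E_u\le\operatorname{codim}H_{u/2}\). Define \(\Pi_I\) on \(E_u\) by the map constructed for \(H_u\). The error vanishes from time \(e\) onwards, and its integral is at most \(2\int_a^eg_r(w)\,dr+2\int_b^eg_r(z)\,dr\).
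\end{proof}

Let \(I\) have length \(\tau<4T\), and let \(\hat I=[\hat a,\hat b)\) be its parent in the grid. Set \(s_I=a+\tau/D\), let \(\rho_I\) be the number of bars alive at \(a\) that die in \((s_I,a+6M\tau]\), and define
\[
\nu_I=\rho_I+N_I+N_{\hat I}.
\]
If \(I\) and \(\hat I\) are admissible, define, for \(z\in\R^{S[b,b]}\),
\[
W_Iz=\Pi_Iz-\Pi_{\hat I}z^{\hat b}
\qquad\text{and}\qquad
[z]_I^2=\|z\|_I^2+\|z^{\hat b}\|_{\hat I}^2.
\]
For \(r\ge a\), we have
\begin{equation}\label{eq:W}
(W_Iz)^r=R_Iz(r)-R_{\hat I}z^{\hat b}(r)+\one_{\{b\le r<\hat b\}}z^r.
\end{equation}
Consequently, \(W_Iz\) involves only bars that are born no later than \(a\) and die no later than \(a+6M\tau\). In particular, the map \(z\mapsto(W_Iz)^{s_I}\) has rank at most \(\rho_I\).

\begin{lemma}[Cost of an interval]\label{lem:cost}
Suppose that \(I\) and \(\hat I\) are admissible. There is a measurable function \(\Phi_I\ge0\) such that
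\[
|x'V(W_Iz)^t|\le[z]_I\,\Phi_I(t,x)
\]
for all \(z\in\R^{S[b,b]}\), \(t\in[s_I,b)\) and \(x\in\R^d\), and
\[
c\int_{s_I}^b\int\Phi_I(t,x)\,\mu_t(dx)\,dt\le C\bigl(\tau\nu_I+dL\,\kappa(s_I,\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Write \(s=s_I\) and \(\kappa=\kappa(s,\tau)\). For the Euclidean norm \([\,\cdot\,]_I\), let \(\gamma\) be a standard Gaussian vector on the orthogonal complement of the kernel of \(z\mapsto(W_Iz)^s\). Set \(w=W_I\gamma\) and
\[
\Phi_I(t,x)=\sqrt{\pi/2}\ \E_\gamma[|x'Vw^t|].
\]
For \(t\ge s\), this is the dual norm of the linear form \(z\mapsto x'V(W_Iz)^t\), which proves the first inequality. For the second, we may assume \(s\in[0,T)\): if \(s<0\) then \(w=0\), and if \(s\ge T\) then \(\mu_t=0\). Set
\[
Z_1=\int_a^\infty\sqrt{g_r(w)}\,dr
\qquad\text{and}\qquad
Z_2=\Bigl(\int_a^\infty g_r(w)\,dr\Bigr)^{1/2}.
\]

We first bound the expectations of \(Z_1\) and \(Z_2\). Let \(\gamma_u\) be the component of \(\gamma\) in \(E_u\), and set \(d_1=\rho_I\) and \(d_u=\dim E_u\) for \(u\ge2\). Since \(\|\cdot\|_I\le[\,\cdot\,]_I\), we have \(\E_\gamma[\|\gamma\|_I^2]\le\rho_I\) and \(\E_\gamma[\|\gamma_u\|_I^2]\le d_u\). The \(d_u\) are integers, with \(\sum_uud_u\le\rho_I+2N_I\).

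The error \(R_I\gamma_u\) is supported on an interval of length at most \(3u\tau\). By Lemma~\ref{lem:extension}, its contributions to \(\E_\gamma[Z_1]\) and \(\E_\gamma[Z_2]\) are at most \(Cu\tau\sqrt{d_u}\le Cu\tau d_u\) and \(C\sqrt{u\tau d_u}\), respectively. The second term of \eqref{eq:W} is treated in the same way, using the decomposition associated with \(\hat I\). The third contributes at most \(\tau\sqrt{\rho_I}\) and \(\sqrt{\tau\rho_I}\). By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:Z}
\E_\gamma[Z_1]\le C\tau\nu_I
\qquad\text{and}\qquad
\E_\gamma[Z_2]\le C\sqrt{L\tau\nu_I}.
\end{equation}

We next bound the effect of the bars after their death. The support of \(w^s\) consists of at most \(\rho_I\) bars. They are alive throughout \([a,s]\), and have length at most \(D^6\tau\) by condition (c). Thus \(Z_2^2\ge\tau D^{-3}\|w^s\|^2\), and
\[
\sum_\alpha|w_\alpha^s|\le D^{3/2}\sqrt{\rho_I/\tau}\;Z_2.
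\]
For \(r\ge s\), set \(\epsilon(r)=\|V(w^s-w^r)\|_r\). Proposition~\ref{prop:bars}(ii) gives
\[
\int_s^\infty\epsilon(r)\,dr+\Bigl(\tau\int_s^\infty\epsilon(r)^2\,dr\Bigr)^{1/2}\le D^{-40}\sqrt{\tau\rho_I}\;Z_2.
\]

Finally, apply Lemma~\ref{lem:test} to \(v=Vw^s\). We have \(\sqrt{\Sigma_r(v)}\le\sqrt{g_r(w)}+2\epsilon(r)\), and \(|x'Vw^t|\le|x'v|+\epsilon(t)\) on the support of \(\mu_t\). As \(c\le D\) and \(\kappa\le\tau\), we obtain
\[
c\int_s^b\int|x'Vw^t|\,\mu_t(dx)\,dt\le Z_1+6\sqrt{d\kappa}\,Z_2+D^{-1}\sqrt{\tau\rho_I}\,Z_2.
\]
Take expectations, and use \eqref{eq:Z} together with \(\sqrt{dL\kappa\cdot\tau\nu_I}\le dL\kappa+\tau\nu_I\).
\end{proof}

\subsection{Summing the costs}\label{sec:summation}

\begin{proposition}[The case of Lipschitz test functions]\label{prop:lipschitz}
Under \eqref{eq:hyp} and \eqref{eq:violation}, we have \(c\le CdL^{11/2}\).
\end{proposition}

\begin{proof}
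\emph{Step 1: choice of the grid.} A bar alive at \(a\), with remaining life \(y\), is counted in \(\rho_I\) only if \(y/(6M)\le\tau<Dy\). This allows at most \(CL\) scales, so \(\E[\sum_I\tau\rho_I]\le CL\Lambda\). Moreover,
\[
\E\Bigl[\sum_I\kappa(s_I,\tau)\Bigr]\le\sum_j\ell_j\sum_\tau\min\Bigl\{\frac\tau{\ell_j},\frac{\ell_j}\tau\Bigr\}\le4T.
\]
Together with Lemma~\ref{lem:scales} and \(\Lambda\le CdL^2T\), this gives
\begin{equation}\label{eq:total}
\E\Bigl[\sum_I\bigl(\tau\nu_I+dL\,\kappa(s_I,\tau)\bigr)\Bigr]\le CdL^5T.
\end{equation}

Call \(t\in[0,T)\) exceptional if it is an endpoint of a bar, or if one of the following holds:
\begin{enumerate}[label=(\arabic*)]
\item \(t\) is not good;
\item \(t\) lies in a grid interval that violates (b) or (c);
\item for some grid interval \(I\), \(t\in[a,s_I)\) and some bar alive at both \(a\) and \(t\) dies no later than \(a+6M\tau\).
\end{enumerate}
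The times in (1) have measure at most \(T/100\). A time in (2) is within \(|I_\alpha|/D\) of the birth, or within \(6|I_\alpha|/D\) of the death, of some bar \(\alpha\). These times have measure at most \(14\Lambda/D\). The expected measure of the times in (3) is at most
\[
\sum_\alpha\int_0^{|I_\alpha|}\sum_{\tau\ge y/(6M)}\min\Bigl\{\frac1D,\frac y\tau\Bigr\}\,dy\le\frac{CL\Lambda}D.
\]
By Markov's inequality, and since \(C_0\) is large, we can fix \(\zeta\) so that the sum in \eqref{eq:total} is at most \(CdL^5T\) and the exceptional times have measure at most \(T/20\).

\emph{Step 2: a pointwise bound.} Let \(t\) be a non-exceptional time in the \(j\)-th block, and let \(h_j(x)=1\). Every grid interval containing \(t\) is admissible. Choose \(\xi\) with \(\|\xi\|_t=1\) and \(x'\xi=1\). Since \(t\) is good, \(\xi=Vz\) for some \(z\in\R^{S[t,t]}\) with \(\|z\|\le D\) and at most \(D\) nonzero coordinates. By Proposition~\ref{prop:bars}(ii), \(\|Vz^r\|_r\le2\) for all \(r\ge t\). Hence \(g_r(z)\le9\) for \(r\ge t\), and
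\[
\forall I\ni t,\quad[z^b]_I\le C\sqrt L.
\]

Let \(I\ni t\). If \(I\) is small enough, no bar is born or dies in \([a,b+2M\tau]\). Then \(z^b=z\), and the vanishing of the error at time \(b+2M\tau\) gives \(\Pi_Iz=z\). If \(I\) has length \(4T\), then \(a<0\) or \(b>2T\), so \(\Pi_I=0\). We therefore have the finite telescoping sum
\[
z=\sum_{I\ni t,\ \tau<4T}(W_Iz^b)^t.
\]
The terms with \(t<s_I\) vanish, because (3) does not hold. Applying \(x'V\) and Lemma~\ref{lem:cost}, we get
\[
1\le C\sqrt L\sum_I\one_{[s_I,b)}(t)\,\Phi_I(t,x),
\]
where the sum is over the admissible intervals with an admissible parent.

\emph{Step 3: integration.} Integrate this inequality against \(c\,\mu_t(dx)\,dt\) over the non-exceptional times. By \eqref{eq:mass}, Lemma~\ref{lem:cost} and the choice of \(\zeta\),
\[
c\Bigl(\frac T9-\frac T{20}\Bigr)\le C\sqrt L\cdot dL^5T.\qedhere
\]
\end{proof}

\subsection{General test functions}\label{sec:general}

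Let \(K_d\) be twice the bound in Proposition~\ref{prop:lipschitz}. As \(C_0\) is large, \(K_d\le D\). Substituting the value of \(L\) gives
\[
K_d\le Cd\log^{11}(2d).
\]

\begin{proposition}[Even test functions]\label{prop:even}
Let \(X\) and \(Y\) be \(\R^d\)-valued random variables in \(L^1\) such that
\[
\forall v\in\R^d,\ \forall\theta\ge0,\quad\E[(|v'X|-\theta)_+]\le\E[(|v'Y|-\theta)_+].
\]
Then \(\E[\phi(X)]\le\E[\phi(K_dY)]\) for every even convex function \(\phi:\R^d\to\R\).
\end{proposition}

\begin{proof}
We may assume \(\phi(0)=0\), so that \(\phi\ge0\). The functions \(\phi_k(x)=\inf_y\{\phi(y)+k\|x-y\|\}\) are even, convex and Lipschitz, vanish at the origin, and increase to \(\phi\). The pair \((X,K_dY)\) satisfies \eqref{eq:hyp} with \(c=K_d\). By Proposition~\ref{prop:lipschitz}, \eqref{eq:violation} cannot hold for this pair and the function \(\phi_k+\varepsilon\|\cdot\|\), for any \(\varepsilon>0\). Let \(\varepsilon\downarrow0\), and then use monotone convergence in \(k\).
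\end{proof}

\begin{theorem}[Projection tests for symmetric distributions]\label{thm:main}
Let \(X\) and \(Y\) be \(\R^d\)-valued random variables in \(L^1\) with symmetric distributions. Then
\[
X\cxle Y\quad\Longrightarrow\quad X\projcxle Y\quad\Longrightarrow\quad X\cxle K_dY,
\]
where \(K_d\le Cd\log^{11}(2d)\). The second implication is false if \(K_d\) is replaced by any positive constant less than \(d\).
\end{theorem}

\begin{proof}
The first implication is immediate. For the second, replace a convex test function by its even part, which does not change either expectation, and apply Proposition~\ref{prop:even}. The last assertion is Theorem~\ref{thm:lower}.
\end{proof}

\begin{remark}[Only the dominating distribution needs to be symmetric]
Let \(X\projcxle Y\) be centred, with independent copies \(\widetilde X\) and \(\widetilde Y\). Then \(X-\widetilde X\projcxle Y-\widetilde Y\), and both differences are symmetric. Hence
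\[
X\cxle X-\widetilde X\cxle K_d(Y-\widetilde Y).
\]
If \(Y\) is symmetric, then \(Y-\widetilde Y\cxle2Y\), so \(X\cxle2K_dY\).
\end{remark}

We end with the dual statement. Let \(\mathcal R_d\) be the convex cone of finite sums \(\sum_i(|v_i'x|-\theta_i)_+\), with \(v_i\in\R^d\) and \(\theta_i\ge0\).

\begin{theorem}[A John theorem for convex functions]\label{thm:ridge}
Let \(\phi:\R^d\to\R\) be even and convex, with \(\phi(0)=0\). There is a locally uniform limit \(\psi\) of functions in \(\mathcal R_d\) such that
\[
\forall x\in\R^d,\quad\phi(x)\le\psi(x)\le\phi(K_dx).
\]
In general, \(K_d\) cannot be replaced by a positive constant less than \(d\).
\end{theorem}

\begin{proof}
Let \(\mathcal F\subset\R^d\) be finite. We claim that the closure of the restriction of \(\mathcal R_d\) to \(\mathcal F\) meets the compact box \(\prod_{x\in\mathcal F}[\phi(x),\phi(K_dx)]\). Otherwise, there are weights \((\lambda_x)_{x\in\mathcal F}\), with \(\sum|\lambda_x|\le1\), such that
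\[
\forall\psi\in\mathcal R_d,\ \sum_x\lambda_x\psi(x)\ge0
\qquad\text{and}\qquad
\sum_x\lambda_x^+\phi(K_dx)<\sum_x\lambda_x^-\phi(x).
\]
Give \(X\) the masses \(\lambda_x^-\) and \(Y\) the masses \(\lambda_x^+\), and place the remaining mass at the origin. This contradicts Proposition~\ref{prop:even}.

We can thus find \(\psi_k\in\mathcal R_d\) satisfying the two inequalities up to \(1/k\) on the first \(k\) points of a dense sequence. Convex functions that are pointwise bounded on a dense subset of \(\R^d\) have a locally uniformly convergent subsequence~\cite[Theorem 10.9]{Rockafellar}. Its limit is the required \(\psi\).

Finally, the same statement with a constant \(c<d\) would give \(X\cxle cY\) for the finitely supported pair of Theorem~\ref{thm:lower}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For symmetric distributions, the stop-loss transforms of linear portfolios determine multivariate convex order up to a factor that depends only on the dimension. This factor has order \(d^{1+o(1)}\), which is larger than the factor \(\sqrt d\) that suffices for norms. The difference comes from the interaction between scales. For distributions that are merely centred, the same interaction defeats every dilation, even in the plane.

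Our bounds do not settle the logarithmic factor. We have made no attempt to optimise the exponent \(11\), and we do not know whether \(c_d\le Cd\). It would also be interesting to determine the best dilation when all projections of a given dimension \(k<d\) are assumed to be in convex order.

\end{document}
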